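\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\length}{length}

\title{Oort's conjecture for every Ekedahl--Oort type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $p\geq 5$, we determine the Ekedahl--Oort types for which all generic
supersingular principally polarized abelian varieties of that type have automorphism
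group $\{\pm1\}$. In dimension $g$, these are the types $\ph$ with
$\ph(\lfloor g/2\rfloor+1)\neq 0$, and the smallest of the corresponding supersingular
loci has dimension $\lceil g/2\rceil$. This answers two questions of Shimada and Takamatsu
for $p\geq5$. The classification is proved with explicit one-parameter deformations,
and needs no description of the loci themselves.
\end{abstract}
\maketitle

\section{Introduction}

An elliptic curve in characteristic $p\geq5$ has automorphism group $\{\pm1\}$ unless its
$j$-invariant is $0$ or $1728$. There are only finitely many \emph{supersingular} elliptic
curves, so such a curve cannot lose its extra automorphisms in a supersingular
deformation. In dimension $g\geq2$, the supersingular principally polarized abelian
varieties do move: they form a closed subvariety $\Scal_g$ of dimension
$\lfloor g^2/4\rfloor$ in the moduli space $\Acal_g$ \cite{LiOort}. \emph{Oort's
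conjecture} \cite{EMO} says that the automorphism group is $\{\pm1\}$ on a dense open
subset of~$\Scal_g$.

For odd $p$, this was proved for $g=2$ by Ibukiyama \cite{Ibukiyama} and Karemaker and
Pries \cite{KaremakerPries}, for $g=3$ by Karemaker, Yobuko and Yu \cite{KYY}, and for
$g=4$ by Dragutinovi\'c \cite{Dragutinovic}. The cases $g=2,3$ with $p=2$ are exceptions.
Karemaker and Yu \cite{KaremakerYu} treated all even $g$ for $p\geq5$, and Viehmann
\cite{Viehmann} recently settled the conjecture in general. A unitary analogue is studied
in~\cite{PSV}.

The isomorphism class of the $p$-torsion, known as the \emph{Ekedahl--Oort type}, divides
$\Scal_g$ into finitely many locally closed pieces, and Oort's conjecture is a statement
about the largest one. The proof in \cite{KaremakerYu} already shows that the automorphism
group can be generically $\{\pm1\}$ on a smaller piece. Shimada and Takamatsu
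\cite[Theorem~A]{ST} prove this for further families of Ekedahl--Oort strata. In their
introduction they ask for a classification of the strata with this property, and for the
smallest dimension of such a stratum.

These results rely on a good description of the locus in question, for example by
coordinates or in terms of Deligne--Lusztig varieties. For an arbitrary type, such a
description is hard to obtain.

In this paper we answer both questions for $p\geq5$ (Theorems \ref{thm:main}
and~\ref{thm:dimension}). For the classification, we start from an arbitrary point and
multiply the Frobenius of its Dieudonn\'e module by one or two transvections that are
trivial modulo~$p$. This does not change the $p$-torsion, and for well-chosen
transvections it does not change the Newton polygon either. An automorphism that survives
these deformations has to commute modulo $p$ with explicit operators of rank at most two,
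and this forces it to be $\pm1$.

The proof does not use the known cases of Oort's conjecture, so for $p\geq5$ it includes a
new and short proof of that conjecture. We do not treat $p=2$ and $p=3$. Examples are given
in Section~\ref{sec:examples}.

\section{Dieudonn\'e modules, types, and statement of the main theorems}

In this section we fix notation, recall the facts about Ekedahl--Oort types that we need,
and state our results. Throughout, $p\geq5$ is a prime and $g\geq2$ is an integer. We write
$k=\overline{\mathbb{F}}_p$, and $\sigma$ is the Frobenius of the ring $W$ of Witt vectors
of~$k$. Subvarieties of moduli spaces are given their reduced structure.

\subsection{Dieudonn\'e modules}\label{ssec:dieudonne}

Let $(A,\lambda)$ be a principally polarized abelian variety of dimension $g$ over~$k$. Its
covariant Dieudonn\'e module $M$ is a free $W$-module of rank $2g$ with a $\sigma$-linear
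map $F$, a $\sigma^{-1}$-linear map $V$, and a perfect alternating pairing, such that
\[
FV=VF=p\qquad\mbox{and}\qquad \langle Fx,y\rangle=\sigma(\langle x,Vy\rangle).
\]
We write $\End_W(M)$ for the ring of all $W$-linear endomorphisms of $M$, and $\Aut(M)$ for
the group of those that commute with $F$ and preserve the pairing. So $\Aut(M)$ is the
automorphism group of the polarized $p$-divisible group of $A$, and it contains the finite
group $\Aut(A,\lambda)$.

A \emph{lattice} is a $W$-lattice in $M[1/p]$. The $\sigma^2$-linear bijection
\[
\tau=F^2/p=FV^{-1}
\]
of $M[1/p]$ satisfies $\langle\tau x,\tau y\rangle=\sigma^2(\langle x,y\rangle)$. Comparing
discriminants, we see that a lattice $\Lambda$ with $\tau\Lambda\subset\Lambda$ or
$\tau\Lambda\supset\Lambda$ satisfies $\tau\Lambda=\Lambda$. The variety $A$ is
supersingular if and only if such a lattice exists.

\subsection{Ekedahl--Oort types}\label{ssec:types}

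Let $\Mbar=M/pM$. The subspaces of $\Mbar$ that can be obtained from $0$ and $\Mbar$ by
repeatedly taking images under $F$ and preimages under $V$ form a flag, called the
\emph{canonical filtration}. Refine it to a full flag $U_0\subset\dots\subset U_{2g}$ with
$\dim U_i=i$. The \emph{type} of $A$ is the sequence $\ph=(\ph(1),\dots,\ph(g))$ given by
\[
\ph(i)=\dim F(U_i).
\]
It does not depend on the refinement. With $\ph(0)=0$, we have
$\ph(i)-\ph(i-1)\in\{0,1\}$.

Let $\Acal_\ph\subset\Acal_g$ be the locus of type $\ph$, and let
\[
\Scal_\ph=\Acal_\ph\cap\Scal_g.
\]
Parts (a) and (b) of the following result are due to Oort \cite{Oort}. For (c), see
Chai--Oort \cite[Section~4]{ChaiOort} and Ekedahl--van der Geer \cite[Section~11]{EvdG}.

\begin{proposition}\label{prop:EO}\leavevmode
\begin{itemize}
\item[(a)] The type determines $(\Mbar,F,V)$ up to isomorphism.
\item[(b)] For each of the $2^g$ sequences $\ph$ as above, the locus $\Acal_\ph$ is
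non-empty, locally closed, and of pure dimension $|\ph|=\ph(1)+\dots+\ph(g)$.
\item[(c)] If $\ph(\lceil g/2\rceil)=0$, then $\Acal_\ph\subset\Scal_g$. Otherwise,
$\Acal_\ph$ is irreducible and not contained in~$\Scal_g$.
\end{itemize}
\end{proposition}

\subsection{The main results and an outline of the proofs}

Our classification is as follows.

\begin{theorem}\label{thm:main}
Let $p\geq5$ and $g\geq2$, and let $\ph$ be a type such that $\Scal_\ph$ is non-empty.
\begin{itemize}
\item[(a)] If $\ph(\lfloor g/2\rfloor+1)\neq0$, then $\Aut(A,\lambda)=\{\pm1\}$ for all
$(A,\lambda)$ in a dense open subset of~$\Scal_\ph$.
\item[(b)] If $\ph(\lfloor g/2\rfloor+1)=0$, then $\Scal_\ph$ has an irreducible component
all of whose points satisfy $\Aut(A,\lambda)\neq\{\pm1\}$.
\end{itemize}
\end{theorem}

The question about the smallest dimension can be asked for $\Scal_\ph$ as well as
for~$\Acal_\ph$. We answer it for both.

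\begin{theorem}\label{thm:dimension}
Let $p\geq5$ and $g\geq2$. Let $\ph$ range over the types for which $\Scal_\ph$ is
non-empty and has automorphism group $\{\pm1\}$ on a dense open subset. Then
\[
\min_\ph\dim\Scal_\ph=\lceil g/2\rceil\qquad\mbox{and}\qquad
\min_\ph\dim\Acal_\ph=\begin{cases} g/2&\mbox{if $g$ is even,}\\
(g+3)/2&\mbox{if $g$ is odd.}\end{cases}
\]
With $m=\lfloor g/2\rfloor$, both minima are attained by
\begin{equation}\label{eq:smallest}
\ph=(\underbrace{0,\dots,0}_{m},\underbrace{1,\dots,1}_{m})\quad\mbox{if $g=2m$},\qquad
\ph=(\underbrace{0,\dots,0}_{m},\underbrace{1,\dots,1}_{m},2)\quad\mbox{if $g=2m+1$}.
\end{equation}
\end{theorem}

Theorem~\ref{thm:main}(a) is proved in Sections \ref{sec:lattice}--\ref{sec:scalars}. We
first attach to $M$ its largest $\tau$-stable sublattice~$L$. The hypothesis on $\ph$
leaves two possibilities for the position of $L$ in $M$ (Lemma~\ref{lem:cases}), and it is
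not used anywhere else.

Section~\ref{sec:deformations} constructs deformations inside $\Scal_\ph$ and computes an
obstruction to extending an automorphism to them. The obstruction is a commutator, all of
whose Frobenius conjugates have to be integral. Multiplying Frobenius by an element
congruent to the identity and following its conjugates is a technique from the theory of
truncations of $p$-divisible groups; see Vasiu \cite{Vasiu} and Lau--Nicole--Vasiu
\cite{LNV}.

In Section~\ref{sec:scalars} we choose the deformations, and deduce that an automorphism
that extends to all of them is $\pm1$ on $L/FL$. From there we conclude as in
\cite{KaremakerYu,ST}, by the torsion-freeness of a congruence subgroup.

Section~\ref{sec:products} proves Theorem~\ref{thm:main}(b) by exhibiting a component that
consists of products. Section~\ref{sec:dimension} proves Theorem~\ref{thm:dimension}. There
we use the Deligne--Lusztig reduction method, which is also a main tool of \cite{ST}, to
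show that a component of small dimension is fixed pointwise by a large finite group.

\section{The largest superspecial sublattice}\label{sec:lattice}

From now on, $A$ is supersingular of type~$\ph$. In this section we translate the
hypothesis of Theorem~\ref{thm:main}(a) into a statement about
\[
L=\{x\in M:\tau^mx\in M\mbox{ for all }m\geq0\}.
\]
This is the largest superspecial submodule of $M$, as in Li--Oort \cite{LiOort}.

Every submodule of $M$ that is mapped into itself by $\tau$ is contained in~$L$. In
particular, $L$ is a lattice, and hence $\tau L=L$. As $F$ and $V$ commute with $\tau$ and
preserve $M$, they preserve~$L$. From $F=V\tau$ we get
\begin{equation}\label{eq:FL}
FL=VL\qquad\mbox{and}\qquad F^2L=pL.
\end{equation}
Let $L^\vee\supset M$ be the dual lattice of~$L$. It too is preserved by $F$ and $V$ and
satisfies $\tau L^\vee=L^\vee$. We have
\begin{equation}\label{eq:hull}
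L^\vee=\sum_{m\geq0}\tau^mM.
\end{equation}
Indeed, the right hand side is a sublattice of $L^\vee$ that is mapped into itself, hence
onto itself, by~$\tau$. So its dual is a $\tau$-stable sublattice of $M$, which is
contained in~$L$.

\begin{lemma}\label{lem:cases}
Suppose that $\ph(\lfloor g/2\rfloor+1)\neq0$. Then one of the following holds:
\begin{enumerate}
\item there is an $x\in M$ with $F^2x\in L$ and $Fx\notin L$;
\item we have $FL=pL^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that some $x_0\in M$ satisfies $Fx_0\notin L$. As
$F^{2r}M\subset p^rL^\vee\subset L$ for large~$r$, there is a largest $j\geq1$ with
$F^jx_0\notin L$. Then (1) holds with $x=F^{j-1}x_0$.

Now suppose that $FM\subset L$. By \eqref{eq:hull}, we get
\[
FL^\vee\subset L\subset M\subset L^\vee.
\]
Let $c=\length(M/L)=\length(L^\vee/M)$. As $L^\vee/FL^\vee$ has length $g$, we have
$2c\leq g$. If $2c=g$, then $L=FL^\vee$, which gives~(2). So it suffices to show that
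$2c<g$ is impossible.

Let $M_j=M\cap\tau M\cap\dots\cap\tau^jM$. These lattices form a decreasing sequence and
contain~$L$. Their intersection is mapped into itself by $\tau^{-1}$, so it is $L$, and
therefore $M_j=L$ for large~$j$. We have $pM=VFM\subset VL=FL$, so $FM_j/pM$ is a subspace
of~$\Mbar$. Its preimage under $V$ is
\[
(M\cap\tau M_j)/pM=M_{j+1}/pM,
\]
and the image of that under $F$ is $FM_{j+1}/pM$. Starting from $FM_0/pM=F(\Mbar)$, we find
that $FL/pM$ belongs to the canonical filtration. This subspace has dimension $g-c$, and it
is killed by $F$ because of~\eqref{eq:FL}. Hence $\ph(g-c)=0$. If $2c<g$, then
$g-c\geq\lfloor g/2\rfloor+1$, which contradicts the hypothesis since $\ph$ is
non-decreasing.
\end{proof}

\section{Deformations with constant $p$-torsion}\label{sec:deformations}

In this section we construct curves in $\Scal_\ph$ through a given point, and find a
necessary condition for an automorphism to extend along them.

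Extend $\sigma$ to $W[[t]]$ by $\sigma(t)=t^p$. We use the following classification, for
which we refer to de Jong \cite{deJong} and Lau \cite{Lau}. The category of $p$-divisible
groups over $k[[t]]$ is equivalent to the category of finite free $W[[t]]$-modules with a
$\sigma$-linear endomorphism whose linearization has cokernel killed by~$p$. The
equivalence is compatible with duality. One obtains the Dieudonn\'e module of the special
fibre by $t\mapsto0$, and that of the geometric generic fibre by sending $t$ to its
Teichm\"uller lift~$[t]$.

\begin{definition}\label{def:admissible}
A polynomial $h=1+tZ+t^2Z'$ with $Z,Z'\in p\End_W(M)$ is \emph{admissible} if
\begin{enumerate}
\item it preserves the pairing on $M\otimes_WW[t]$, and
\item there is a lattice $\Lambda$ with $\tau\Lambda=\Lambda$ such that $Z$ and $Z'$ map
each of $\Lambda$ and $F\Lambda$ into itself.
\end{enumerate}
\end{definition}

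Let $h$ be admissible. The module $M\otimes_WW[[t]]$ with the endomorphism
\[
F_h=h\circ(F\otimes\sigma)
\]
satisfies $\langle F_hx,F_hy\rangle=p\,\sigma(\langle x,y\rangle)$. So it defines a
deformation $X_h$ over $k[[t]]$ of the principally polarized $p$-divisible group of~$A$. By
the Serre--Tate theorem and Grothendieck's existence theorem, $X_h$ comes from a
principally polarized abelian scheme $A_h$ over $k[[t]]$ with special fibre~$(A,\lambda)$.

\begin{lemma}\label{lem:stays}
The geometric generic fibre of $A_h$ is supersingular of type~$\ph$.
\end{lemma}

\begin{proof}
Let $K$ be an algebraic closure of $k((t))$, and use a subscript $K$ for extension of
scalars to $W(K)$. The Dieudonn\'e module in question is $M_K$ with the operators
\[
F'=h([t])\circ(F\otimes\sigma)\qquad\mbox{and}\qquad
V'=(V\otimes\sigma^{-1})\circ h([t])^{-1}.
\]
As $h\equiv1$ modulo $p$, its reduction modulo $p$ is $\Mbar\otimes_kK$. So the type
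is~$\ph$.

The map $h([t])$ has determinant $1$ and maps each of $\Lambda_K$ and $(F\Lambda)_K$ into
itself, hence onto itself. We get $F'\Lambda_K=(F\Lambda)_K$ and
$F'(F\Lambda)_K=p\Lambda_K$. So $\Lambda_K$ is stable under $F'^2/p$, and the fibre is
supersingular.
\end{proof}

\begin{lemma}\label{lem:obstruction}
Suppose that $\gamma\in\Aut(M)$ extends to an automorphism of~$X_h$. Then for all $n\geq0$
we have
\[
[F^nZF^{-n},\gamma]\in\End_W(M).
\]
In particular, if $pF^nZF^{-n}$ lies in $\End_W(M)$, then it commutes with $\gamma$
modulo~$p$.
\end{lemma}

\begin{proof}
The extension is a power series $\sum_j\gamma_jt^j$ with $\gamma_j\in\End_W(M)$ and
$\gamma_0=\gamma$. It commutes with $F_h$, which means
\begin{equation}\label{eq:commutes}
\sum_{j\geq0}\gamma_jt^j=\sum_{j\geq0}h\,(F\gamma_jF^{-1})\,h^{-1}\,t^{pj}.
\end{equation}
The inverse of $h$ is its adjoint, so it is a polynomial of degree at most~$2$. Hence
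$h(F\gamma_jF^{-1})h^{-1}$ has degree at most $4<p$, and different terms on the right of
\eqref{eq:commutes} involve different powers of~$t$. Comparing the coefficients of $t$ and
of $t^{pj}$, we get
\[
\gamma_1=[Z,\gamma]\qquad\mbox{and}\qquad\gamma_{pj}=F\gamma_jF^{-1}.
\]
As $\gamma$ commutes with $F$, this gives
$[F^nZF^{-n},\gamma]=F^n\gamma_1F^{-n}=\gamma_{p^n}\in\End_W(M)$.
\end{proof}

\section{Using commutators to get scalars}\label{sec:scalars}

In this section we prove the following local statement and deduce
Theorem~\ref{thm:main}(a) from it.

\begin{proposition}\label{prop:local}
Suppose that $\ph(\lfloor g/2\rfloor+1)\neq0$. Let $\gamma\in\Aut(M)$ be an element of
finite order that extends to $X_h$ for every admissible~$h$. Then $\gamma=\pm1$.
\end{proposition}

The next lemma shows that it is enough to know $\gamma$ on the image of $FL$ in~$\Mbar$,
even though that image can be as small as a line.

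\begin{lemma}\label{lem:rigid}
If $\gamma\in\Aut(M)$ has finite order and $(\gamma-1)FL\subset pM$, then $\gamma=1$.
\end{lemma}

\begin{proof}
The submodule $p^{-1}(\gamma-1)FL$ of $M$ is $\tau$-stable, so it is contained in~$L$.
Applying $V$, we get $(\gamma-1)L\subset VL=FL$, and hence $(\gamma-1)^2L\subset pL$. So
every eigenvalue $\zeta$ of $\gamma$ satisfies $\mathrm{ord}_p(\zeta-1)\geq1/2$. A root of
unity $\zeta\neq1$ satisfies $\mathrm{ord}_p(\zeta-1)\leq1/(p-1)\leq 1/4$. As $\gamma$ is
semisimple, we get $\gamma=1$.
\end{proof}

For $a,b\in M[1/p]$, let $a\otimes b$ denote the linear map
$z\mapsto\langle b,z\rangle a$. This identifies $M\otimes_WM$ with $\End_W(M)$. We have
\begin{equation}\label{eq:conjugates}
\begin{aligned}
F(a\otimes b)F^{-1}&=p^{-1}\,Fa\otimes Fb,\\
F^2(a\otimes b)F^{-2}&=\tau a\otimes\tau b,\\
\gamma(a\otimes b)\gamma^{-1}&=\gamma a\otimes\gamma b.
\end{aligned}
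\end{equation}
For every scalar $s$, the transvection $1+s\,a\otimes a$ preserves the pairing.

Write $\bar a$ for the image of $a\in M$ in~$\Mbar$. If $a,b\in M$ and $\gamma$ commutes
with $a\otimes b+b\otimes a$ modulo $p$, then the last line of \eqref{eq:conjugates} gives
\begin{equation}\label{eq:sym}
\gamma\bar a\cdot\gamma\bar b=\bar a\cdot\bar b
\end{equation}
in the symmetric algebra of $\Mbar$, which is an integral domain.

We now prove Proposition~\ref{prop:local} in each of the two cases of
Lemma~\ref{lem:cases}.

\subsection{The first case: two transvections}\label{ssec:first}

Let $x\in M$ satisfy $F^2x\in L$ and $Fx\notin L$. Note that $px=\tau^{-1}F^2x$ lies
in~$L$. For $y\in L$, let $u=x+y$ and $v=x-y$, and take
\[
h=(1+pt\,u\otimes u)(1-pt\,v\otimes v).
\]
Then $h=1+tZ+t^2Z'$ with
\[
Z=2p\,(x\otimes y+y\otimes x)\qquad\mbox{and}\qquad
Z'=-p^2\langle u,v\rangle\,u\otimes v.
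\]

\begin{lemma}\label{lem:admissible}
This polynomial $h$ is admissible.
\end{lemma}

\begin{proof}
It preserves the pairing because it is a product of transvections. Let
\[
\Lambda=FL+(L\cap pL^\vee).
\]
This lattice is preserved by $F$ and satisfies $\tau\Lambda=\Lambda$. From
$F\Lambda=pL+F(L\cap pL^\vee)$ we get
\[
pL\subset F\Lambda\subset\Lambda\subset M\qquad\mbox{and}\qquad F\Lambda\subset pL^\vee.
\]
As $y$ and $pu$ lie in $L$, the maps $p\,y\otimes x$ and $Z'$ send all of $M$ into~$pL$. So
they preserve $\Lambda$ and~$F\Lambda$.

It remains to consider $p\,x\otimes y$. It sends $\Lambda$ into $Wpx$, and we have
$px\in L\cap pL^\vee\subset\Lambda$. Because $\langle y,pL^\vee\rangle\subset pW$, it sends
$F\Lambda$ into $Wp^2x\subset pL\subset F\Lambda$.
\end{proof}

As $Fx\notin L$, there is an $m\geq0$ with $\tau^mFx\notin M$. Let
\[
a=\tau^mF(px)\qquad\mbox{and}\qquad b=\tau^mFy.
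\]
Then $a\in FL$ and $\bar a\neq0$, and $b$ runs through $FL$ as $y$ runs through~$L$. With
$n=2m+1$, the formulas \eqref{eq:conjugates} give
\[
pF^nZF^{-n}=2(a\otimes b+b\otimes a).
\]
So by Lemma~\ref{lem:obstruction}, the equality \eqref{eq:sym} holds for all $b\in FL$.

Taking $b=a$, we get $\gamma\bar a=\varepsilon\bar a$ with $\varepsilon\in\{\pm1\}$.
Dividing \eqref{eq:sym} by $\bar a$, we then get $\varepsilon\gamma\bar b=\bar b$ for all
$b\in FL$. Lemma~\ref{lem:rigid} gives $\varepsilon\gamma=1$, which proves
Proposition~\ref{prop:local} in the first case.\qed

\subsection{The second case: one transvection}\label{ssec:second}

Suppose that $FL=pL^\vee$. For $x\in M$, take $h=1+tZ$ with $Z=p\,x\otimes x$. Then
$ZM\subset pM\subset FL\subset L$, so $h$ is admissible with $\Lambda=L$.

For $m\geq0$, the element $a=p\tau^mx$ lies in $pL^\vee\subset M$, and
\eqref{eq:conjugates} gives $pF^{2m}ZF^{-2m}=a\otimes a$. By Lemma~\ref{lem:obstruction}
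and \eqref{eq:sym}, we get
\begin{equation}\label{eq:eigen}
\gamma\bar a=\pm\bar a\qquad\mbox{for all $m\geq0$ and all $a\in p\tau^mM$.}
\end{equation}
By \eqref{eq:hull}, these elements $a$ generate $pL^\vee=FL$. So Lemma~\ref{lem:rigid}
applies to $\gamma^2$ and gives $\gamma^2=1$. Hence $M$ is the orthogonal direct sum of the
eigenspaces $M_+$ and $M_-$ of $\gamma$, and both are preserved by $F$ and~$V$.

By \eqref{eq:eigen}, the image of $p\tau M$ in $\Mbar$ is contained in the union of the two
eigenspaces, hence in one of them. Replacing $\gamma$ by $-\gamma$ if necessary, we assume
that it is contained in $M_+/pM_+$. Then $p\tau M_-\subset pM_-$, so $M_-$ is contained
in~$L$. This gives
\[
\langle M_-,FM_-\rangle\subset\langle L,pL^\vee\rangle\subset pW.
\]
The pairing on $M_-$ is perfect, so we get $FM_-\subset pM_-$ and hence
$\tau M_-\subset pM_-$. As $\tau$ preserves the valuations of the values of the pairing,
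this forces $M_-=0$. So $\gamma=1$, which finishes the proof of
Proposition~\ref{prop:local}.\qed

\subsection{From deformations to generic points}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $Y$ be the preimage of $\Scal_\ph$ in the fine moduli space with full level-$3$
structure. The automorphism group scheme of the universal principally polarized abelian
scheme (without its level structure) is finite and unramified over~$Y$. As $Y$ is reduced,
this group scheme is finite \'etale over a dense open subset $Y'\subset Y$.

Take a point of $Y'(k)$ with underlying variety $(A,\lambda)$, and let $h$ be admissible.
The level structure extends to $A_h$, and by Lemma~\ref{lem:stays} we get a morphism
$\operatorname{Spec}k[[t]]\rightarrow Y$. It factors through $Y'$, so every
$\gamma\in\Aut(A,\lambda)$ extends to $A_h$, and hence to~$X_h$.
Proposition~\ref{prop:local} gives $\Aut(A,\lambda)=\{\pm1\}$. Finally, the image of $Y'$
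in $\Scal_\ph$ is dense and constructible, so it contains a dense open subset.
\end{proof}

\begin{remark}
The hypothesis $p\geq5$ was used for the inequality $4<p$ in Lemma~\ref{lem:obstruction}
and for the inequality $1/(p-1)<1/2$ in Lemma~\ref{lem:rigid}. Some hypothesis is needed,
as Theorem~\ref{thm:main}(a) is false for $p=2$ and $g=2,3$ by \cite{Ibukiyama,KYY}.
\end{remark}

\section{Standard modules and products}\label{sec:products}

In this section we prove Theorem~\ref{thm:main}(b). We use the standard modules of Oort
\cite[Section~9]{Oort}, which we lift to $W$ because we need them again in
Section~\ref{sec:dimension}.

For $1\leq i\leq2g$, let $i^*=2g+1-i$. Given a type $\ph$, let $B\subset\{1,\dots,2g\}$ be
the set that contains, for each $i\leq g$, the element $i$ if $\ph(i)>\ph(i-1)$ and the
element $i^*$ otherwise. Then
\begin{equation}\label{eq:size}
|\ph|=\sum_{i\in B,\ i\leq g}(g+1-i).
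\end{equation}
Let $\pi$ be the permutation that sends the $j$-th element of $B$ to $j$, and the $j$-th
element of the complement of $B$ to $g+j$, counting in increasing order. It satisfies
$\pi(i^*)=\pi(i)^*$.

Let $M(\ph)$ be the free $W$-module on $e_1,\dots,e_{2g}$, with the alternating pairing for
which $\langle e_i,e_{i^*}\rangle=1$ for $i\leq g$ and $\langle e_i,e_j\rangle=0$ for
$j\neq i^*$. Let
\[
Fe_i=\begin{cases}\pm e_{\pi(i)}&\mbox{if $i\in B$,}\\
\pm p\,e_{\pi(i)}&\mbox{if $i\notin B$,}\end{cases}
\]
where for each pair $\{i,i^*\}$ the signs are chosen such that
$\langle Fe_i,Fe_{i^*}\rangle=p\langle e_i,e_{i^*}\rangle$, and let $V=pF^{-1}$. The full
flag of $M(\ph)/pM(\ph)$ given by the ordered basis is closed under images by $F$ and
preimages by $V$, so it refines the canonical filtration. It follows that $M(\ph)$ has
type~$\ph$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
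By Proposition~\ref{prop:EO}(c), we have $\Scal_\ph=\Acal_\ph$. Let
\[
C=\{\lceil g/2\rceil,\lfloor g/2\rfloor+1\},
\]
and let $r\in\{1,2\}$ be the number of elements of~$C$. This set is stable under
$i\mapsto g+1-i$. By hypothesis, all elements of $B$ are larger than all elements of $C$,
so $\pi(i)=g+i$ for $i\in C$. From $\pi(i^*)=\pi(i)^*$ we then get $\pi(g+i)=i$ for
$i\in C$.

So modulo $p$, each pair $e_i,e_{g+i}$ with $i\in C$ spans a direct summand that is the
module of the $p$-torsion of a supersingular elliptic curve~$E$. The other basis vectors,
in their given order, span the reduction of $M(\ph')$, where $\ph'$ is obtained from $\ph$
by deleting $r$ of its initial zeros. By \eqref{eq:size}, we have $|\ph'|=|\ph|$.

By Proposition~\ref{prop:EO}(a), the polarized product $E^r\times A'$ has type $\ph$ for
every $A'\in\Acal_{\ph'}$. (If $g=2$, then $A'=0$.) The resulting map
$\Acal_{\ph'}\rightarrow\Acal_\ph$ has finite fibres, because the decomposition of a
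principally polarized abelian variety into indecomposable factors is unique. Its source and
target both have dimension $|\ph|$, so its image is dense in some irreducible component
of~$\Acal_\ph$. Every point of the image has the automorphism $(-1,1,\dots,1)$, where $-1$
acts on the first factor~$E$. As the locus with automorphisms other than $\pm1$ is closed,
it contains that component.
\end{proof}

\section{The smallest dimension}\label{sec:dimension}

In this section we prove Theorem~\ref{thm:dimension}. Proposition~\ref{prop:local} applies
to all automorphisms of finite order of the $p$-divisible group, not only to those of the
abelian variety, and this is what gives the lower bound.

\subsection{A lower bound from a finite torus}

We use the basis $e_1,\dots,e_{2g}$ and the pairing of Section~\ref{sec:products}. Let
$\beta$ be the symplectic similitude with $\beta e_i=e_{g+i}$ and $\beta e_{g+i}=-pe_i$ for
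$i\leq g$. Then $\beta\sigma$ is the Frobenius of the supersingular polarized isocrystal of
rank $2g$, which is unique up to isomorphism \cite[Section~6]{LiOort}. Let $J$ be the group
of symplectic similitudes that commute with~$\beta\sigma$. It contains the group
\[
T=\{\operatorname{diag}(t_1,\dots,t_g,t_g^{-1},\dots,t_1^{-1}):
t_i\in W,\ t_i^{p+1}=1,\ t_i=t_{g+1-i}\},
\]
which is abelian of exponent $p+1$ and order $(p+1)^{\lceil g/2\rceil}$, and which
preserves the pairing.

The group $J$ acts on the reduced Rapoport--Zink space $\Mcal$ of this isocrystal. By the
uniformization theorem \cite[Theorem~6.30]{RZ}, the supersingular locus with level-$3$
structure has an \'etale cover by copies of $\Mcal$, compatibly with the $p$-divisible
groups. So the locus $\Mcal_\ph\subset\Mcal$ of type $\ph$ has the same dimension
as~$\Scal_\ph$.

\begin{lemma}\label{lem:faithful}
Suppose that $\ph(\lfloor g/2\rfloor+1)\neq0$. Let $\gamma\in J$ be an element of finite
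order that preserves the pairing and fixes an irreducible component $Y$ of $\Mcal_\ph$
pointwise. Then $\gamma=\pm1$.
\end{lemma}

\begin{proof}
Take a $k$-point of $Y$ that lies on no other component, and let $M$ be its Dieudonn\'e
module. Then $\gamma\in\Aut(M)$. Let $h$ be admissible. By Lemma~\ref{lem:stays} and the
uniformization theorem, $X_h$ comes from a $k[[t]]$-point of $\Mcal_\ph$ through the chosen
point. This $k[[t]]$-point lies in $Y$, so it is fixed by $\gamma$, which means that
$\gamma$ extends to~$X_h$. Now apply Proposition~\ref{prop:local}.
\end{proof}

Let $I\subset\mathrm{GSp}_{2g}(W)$ be a standard Iwahori subgroup that is normalized
by~$\beta$. So $\beta$ represents an element $\omega$ of length zero of the extended affine
Weyl group. For $w$ in that group, let
\[
X(w)=\{yI:y^{-1}\beta\sigma(y)\in IwI\}
\]
be the affine Deligne--Lusztig variety. It is a perfect scheme over $k$ with an action
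of~$J$. We need the following known facts. For (a), see G\"ortz--Hoeve \cite{GortzHoeve},
G\"ortz--He \cite{GortzHe15} and Zhu \cite{Zhu}. Part (b) is the Deligne--Lusztig reduction
of \cite{GortzHe10,He}, combined with the theory of elements of minimal length of He--Nie
\cite{HeNie}; see Zhou--Zhu \cite[Section~3]{ZhouZhu} for mixed characteristic.

\begin{proposition}\label{prop:reduction}\leavevmode
\begin{itemize}
\item[(a)] For each $\ph$ there are an element $w$ and a $J$-equivariant surjection with
finite fibres from $X(w)$ to the perfection of~$\Mcal_\ph$.
\item[(b)] Every non-empty $X(w)$ is $J$-equivariantly isomorphic to some $X(w')$ with
$\ell(w')=\ell(w)$ for which one of the following holds.
\begin{enumerate}
\item We have $w'=u\omega$ with $u$ in the affine Weyl group, and the smallest
$\omega$-stable set $\Sigma$ of simple reflections that contains the letters of a reduced
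expression for $u$ generates a finite group. The scheme $X(w')$ is a disjoint union of
$J$-translates of a Deligne--Lusztig variety of pure dimension $\ell(u)$ in $P_\Sigma/I$,
where $P_\Sigma$ is the standard parahoric subgroup of~$\Sigma$.
\item The scheme $X(w')$ is the disjoint union of an open and a closed $J$-stable
subscheme. Each of them is a $J$-equivariant, Zariski-locally trivial bundle over some
$X(w'')$ with $\ell(w'')<\ell(w)$, whose fibre is the perfection of $\mathbb{G}_m$ or
of~$\mathbb{A}^1$.
\end{enumerate}
\end{itemize}
\end{proposition}

\begin{lemma}\label{lem:torus}
Every irreducible component $Y$ of $X(w)$ is fixed pointwise by a subgroup of index at most
$(p+1)^{\dim Y}$ in some $J$-conjugate of~$T$.
\end{lemma}

\begin{proof}
We use induction on $\ell(w)$, and we may assume that $w=w'$ in
Proposition~\ref{prop:reduction}(b).

In case (1), we translate $Y$ into $P_\Sigma/I$. At most $\ell(u)=\dim Y$ simple
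reflections occur in~$u$. Let $T_0\subset T$ be the common kernel of the corresponding
roots, which has index at most $(p+1)^{\dim Y}$. As $T$ commutes with $\beta\sigma$, two
roots that are exchanged by $\omega$ have the same kernel on~$T$. So $T_0$ is killed by the
roots of all reflections in~$\Sigma$. It is therefore central in the reductive quotient of
$P_\Sigma$, and acts trivially on the flag variety $P_\Sigma/I$.

In case (2), a dense open subset of $Y$ is the preimage of an irreducible component $Y''$
of some $X(w'')$, with $\dim Y''=\dim Y-1$. Let $T''$ be the group that the induction
hypothesis gives for~$Y''$. It acts on the geometric generic fibre over~$Y''$. An
automorphism of finite order of the perfection of $\mathbb{A}^1$ has the form
$z\mapsto az+b$, and one of the perfection of $\mathbb{G}_m$ has the form
$z\mapsto az^{\pm1}$. An abelian group of such maps, of exponent dividing $p+1$, is cyclic
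or has order~$4$. So the kernel of the action has index at most $p+1$ in $T''$, and this
kernel fixes $Y$ pointwise.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\ph(\lfloor g/2\rfloor+1)\neq0$ and $\Scal_\ph$ is non-empty, then
$\dim\Scal_\ph\geq\lceil g/2\rceil$.
\end{proposition}

\begin{proof}
Let $d=\dim\Scal_\ph$, and take $w$ as in Proposition~\ref{prop:reduction}(a). Then $X(w)$
has a component of dimension $d$, and its image is dense in a component of~$\Mcal_\ph$. By
Lemma~\ref{lem:torus}, that component is fixed pointwise by a subgroup of order at least
$(p+1)^{\lceil g/2\rceil-d}$ of a conjugate of~$T$. By Lemma~\ref{lem:faithful}, this order
is at most~$2$.
\end{proof}

\subsection{Attaining the bound}

\begin{lemma}\label{lem:cycle}
Let $g=2m+1$ and let $\ph$ be as in \eqref{eq:smallest}. Then $\Scal_\ph$ is non-empty.
\end{lemma}

\begin{proof}
In the notation of Section~\ref{sec:products}, the set $B$ consists of $m+1$, $g$, and the
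numbers $g+j$ with $2\leq j\leq g$ and $j\neq m+1$. So $\pi$ is given by
\begin{align*}
m+1&\mapsto1\mapsto g+1\mapsto g+2m,\\
g+j&\mapsto j\mapsto g+j-1&&\mbox{for $m+2\leq j\leq2m$,}\\
g+m+1&\mapsto2g\mapsto g\mapsto2,\\
i&\mapsto g+i\mapsto i+1&&\mbox{for $2\leq i\leq m$.}
\end{align*}
This is a single cycle of length~$2g$. We get $F^{2g}e_i=\pm p^ge_i$ for all $i$, so
$M(\ph)$ is supersingular. It is therefore a self-dual Dieudonn\'e lattice in the
supersingular polarized isocrystal, that is, a point of~$\Mcal_\ph$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
By Theorem~\ref{thm:main}, the types in question are those with $\Scal_\ph\neq\emptyset$
and $\ph(m+1)\neq0$. Proposition~\ref{prop:lower} gives
$\dim\Acal_\ph\geq\dim\Scal_\ph\geq\lceil g/2\rceil$ for all of them.

If $g=2m$, then the type \eqref{eq:smallest} satisfies $\Scal_\ph=\Acal_\ph$ by
Proposition~\ref{prop:EO}(c), and it has $|\ph|=m$. This proves the theorem for even~$g$.

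If $g=2m+1$, then Proposition~\ref{prop:EO}(c) gives
\[
\dim\Acal_\ph>\dim\Scal_\ph\geq m+1
\]
for all types in question. By Lemma~\ref{lem:cycle}, the type \eqref{eq:smallest} is one of
them. It has $\dim\Acal_\ph=|\ph|=m+2$, and hence $\dim\Scal_\ph=m+1$.
\end{proof}

\section{Examples}\label{sec:examples}

We end by making the results explicit for small $g$ and comparing them with earlier ones.
In dimension $g$, exactly $2^{\lceil g/2\rceil-1}$ types fall under
Theorem~\ref{thm:main}(b).

\medskip
\textbf{Example 1.}
The type $(0,1,\dots,g-1)$ is that of the varieties with $p$-rank $0$ and $a$-number~$1$.
For this type, $\Scal_\ph$ is dense in $\Scal_g$ by \cite{LiOort}, and
Theorem~\ref{thm:main}(a) is Oort's conjecture for $p\geq5$. For $g=2$ and $g=3$, no other
type that occurs on $\Scal_g$ satisfies the conclusion. Indeed, the only other candidate is
$(0,1,1)$, and it is excluded by Theorem~\ref{thm:dimension} since $|\ph|=2<3$.

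\medskip
\textbf{Example 2.}
For $g=2m$, the largest stratum $\Acal_\ph$ that is contained in $\Scal_g$ has type
$(0,\dots,0,1,2,\dots,m)$ and dimension $m(m+1)/2$. For this type,
Theorem~\ref{thm:main}(a) is the theorem of Karemaker and Yu \cite{KaremakerYu}.

\medskip
\textbf{Example 3.}
For $g=4$, the types that fall under Theorem~\ref{thm:main}(b) are $(0,0,0,0)$ and
$(0,0,0,1)$. For every other type, the automorphism group is generically $\{\pm1\}$ on
every component of~$\Scal_\ph$. The smallest dimension is attained by the surface of type
$(0,0,1,1)$.

\medskip
\textbf{Example 4.}
For $g=5$, the types that fall under Theorem~\ref{thm:main}(b) are
\[
(0,0,0,0,0),\quad(0,0,0,0,1),\quad(0,0,0,1,1),\quad(0,0,0,1,2).
\]
The smallest dimension is attained by $(0,0,1,1,2)$, for which
$\pi=(1\ 6\ 9\ 4\ 8\ 10\ 5\ 2\ 7\ 3)$. Here $\Scal_\ph$ has dimension~$3$. So has the locus
of type $(0,0,0,1,2)$, which shows that the dimension alone does not decide between the two
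cases of Theorem~\ref{thm:main}.

\end{document}
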